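\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{The limit of Chen's switching principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence of pairs $(m,n)$ has levels $(\theta_1,\theta_2)$ if each coordinate has the corresponding level of distribution whenever the factorization type of the other is prescribed. This is the information used by the switching principle. Let $\theta(k)$ be the least common level that forces a pair consisting of a prime and a $P_k$. We determine $\theta(k)$ within a factor $1+e$ for every $k$, and deduce that
\[
\theta(k)\asymp k^{-1/(2e)}e^{-k/e}.
\]
The lower bound comes from a counterexample, so it applies to every choice of sieve weights. More generally, we give a criterion for pairs $(P_j,P_k)$ which is necessary and sufficient up to an absolute constant factor in the levels. We also show that every large even integer is $p+P_k$ with the Sato--Tate angle of $p$ in a given interval of measure $\delta$ and $k\le e\log(1/\delta)+O(1)$.
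\end{abstract}

\maketitle

\section{Introduction}

\subsection{A prime and an almost prime}
We call $n$ a $P_k$ if $1\le\Omega(n)\le k$. The weighted linear sieve finds a $P_k$ in a sequence with level of distribution $x^\theta$ once $\theta>1/(k-1/8)$, and Selberg's examples show that a level of about $1/k$ is necessary; see \cite[Chapter 5]{Gr}. The power of the weighted sieve in one variable is thus known rather precisely.

Chen \cite{Chen} proved that every large even integer is $p+P_2$ by sifting each of the two summands in turn. This switching principle, which also appears in Iwaniec \cite{Iw}, has since been used in many problems with a much smaller level of distribution, for instance by Vaughan \cite{Vau} and Harman \cite{Har}. For pairs $(p,P_3)$, the level required has been lowered from $0.34096$ in Li--Zhang--Xue \cite{LZX} to $0.267$ in Matom\"aki--Z\'u\~niga Alterman \cite{MZ}. The latter paper treats switching axiomatically and raises the problem of choosing the weights. Akeno \cite[\S5]{Ak} computed levels for further small $k$, and showed that the argument without weights already succeeds at a level which decays exponentially in $k$.

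These results leave open how far better weights could go. For $k\ge2$ we know of no earlier lower bound for the level required. The purpose of this paper is to find its true order of magnitude.

We first fix the axioms. Let $x$ tend to infinity through a set of integers. For each $x$ we are given weights $a(m,n)\ge0$ for $1\le m,n\le x$, a number $X>0$, and a multiplicative function $g$ with $0\le g(p)<1$. Put $V(z)=\prod_{p<z}(1-g(p))$. We assume that
\begin{equation}\label{lin}
\frac{V(y)}{V(z)}\le\frac{\log z}{\log y}\Big(1+\frac{K}{\log y}\Big),\qquad
\sum_{x^\alpha\le p<x^\beta}g(p)\to\log\frac\beta\alpha
\end{equation}
for some constant $K$, all $2\le y<z$, and all fixed $0<\alpha<\beta\le1$.

Fix real numbers $0<\alpha_0<\dots<\alpha_r$ with $\alpha_r>1$. A \emph{type function} is a function $\xi(n)$ which vanishes if $P^-(n)<x^{\alpha_0}$, and otherwise is a fixed function of the numbers of prime factors of $n$ in the intervals $[x^{\alpha_{i-1}},x^{\alpha_i})$, counted with and without multiplicity. Such a function is bounded on $[1,x]$. We write $\bar\xi=x^{-1}\sum_{n\le x}\xi(n)$. The sequence $a(m,n)$ has \emph{levels} $(\theta_1,\theta_2)$, where $0<\theta_1,\theta_2<1$, if every type function satisfies
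\begin{equation}\label{lev}
\begin{split}
\sum_{d\le x^{\theta_1}}\mu^2(d)\bigg|\sum_{\substack{m,n\\ d\mid m}}\xi(n)a(m,n)-g(d)X\bar\xi\bigg|&=o\Big(\frac X{\log^2x}\Big),\\
\sum_{d\le x^{\theta_2}}\mu^2(d)\bigg|\sum_{\substack{m,n\\ d\mid n}}\xi(m)a(m,n)-g(d)X\bar\xi\bigg|&=o\Big(\frac X{\log^2x}\Big).
\end{split}
\end{equation}
For example, the pairs $(m,m+2)$ have levels $(\theta,\theta)$ for each $\theta<1/2$.

\medskip
\noindent{\bf Statement $(P_j,P_k)$ at levels $(\theta_1,\theta_2)$.}
{\it Every sequence with levels $(\theta_1,\theta_2)$ satisfies
\[
D_{j,k}:=\sum_{m=P_j}\ \sum_{n=P_k}a(m,n)>0
\]
for all large $x$.}
\medskip

Let $\theta(k)$ be the infimum of those $\theta$ for which $(P_1,P_k)$ holds at levels $(\theta,\theta)$, or $1$ if there are none. To describe it, let $\omega(u)$ be Buchstab's function and put
\begin{equation}\label{Ck}
C_1(u)=u\omega(u),\qquad C_{k+1}(u)=\int_1^{\max(1,u-1)}C_k(t)\frac{dt}t\qquad(u\ge1).
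\end{equation}
For $k\ge1$, the function $C_{k+1}$ vanishes on $[1,k+1]$ and then increases strictly to infinity.

\begin{theorem}\label{T1}
For $k\ge1$ let $u_k$ be the solution of $C_{k+1}(u_k)=1$. Then
\[
\frac1{u_k}\le\theta(k)\le\frac{1+e}{u_k}.
\]
In particular $\theta(k)\asymp k^{-1/(2e)}e^{-k/e}$.
\end{theorem}

The upper bound is the known argument without weights (see \cite{MZ,Ak}), with one parameter chosen suitably. The new part is the lower bound. It shows that no system of weights, and no iteration such as Chen's double sieve \cite{Wu}, can lower the level needed by that argument by more than a factor $1+e$.

\subsection{Two almost primes}
Put
\[
\rho_k(u)=1-\frac{C_{k+1}(u)}{C_1(u)}.
\]
This is the limiting proportion of $P_k$'s among the integers up to $x$ with no prime factor below $x^{1/u}$. Our main result says that switching succeeds essentially when two such proportions add up to more than $1$.

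\begin{theorem}\label{T2}
There is an absolute constant $A$ such that the following hold for all $j,k\ge1$ and $0<\theta_1,\theta_2<1$.
\begin{itemize}
\item[(i)] If $\rho_j(1/\theta_1)+\rho_k(1/\theta_2)<1$, then $(P_j,P_k)$ fails at levels $(\theta_1,\theta_2)$. More precisely, for all large $x$ there is a set $\mathscr A\subset\{1,\dots,x\}^2$ containing no pair $(P_j,P_k)$, whose indicator function satisfies \eqref{lev} with $g(d)=1/d$ and $X\asymp x^2$. It does so with a power saving, uniformly for all functions $\xi$ with $|\xi|\le1$.
\item[(ii)] If $\rho_j(A/\theta_1)+\rho_k(A/\theta_2)>1$, then $(P_j,P_k)$ holds at levels $(\theta_1,\theta_2)$, and $D_{j,k}\gg X/\log^2x$.
\end{itemize}
\end{theorem}

For equal levels, this determines the number of prime factors up to a bounded error.

\begin{theorem}\label{T3}
Let $0<\theta\le1/3$, and take levels $(\theta,\theta)$.
\begin{itemize}
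\item[(i)] For fixed $j$, the least $k$ for which $(P_j,P_k)$ holds is
\[
e\log\frac1\theta-\Big(j-\frac12\Big)\log\log\frac1\theta+O_j(1).
\]
\item[(ii)] The least $k$ for which $(P_k,P_k)$ holds is $\log(1/\theta)+O(1)$.
\end{itemize}
\end{theorem}

\subsection{A related result on Sato--Tate angles}
Arbitrarily small levels occur naturally. Let $\mathfrak f$ be a holomorphic newform of even weight and trivial character, without complex multiplication. For $p$ not dividing its level, write its normalized Hecke eigenvalue as $2\cos\vartheta_p$ with $0\le\vartheta_p\le\pi$. Let $d\mu_{ST}=(2/\pi)\sin^2\vartheta\,d\vartheta$.

For primes whose angle lies in an interval of measure $\delta$, the mean value theorem of Jiang--L\"u--Thorner--Wang \cite{JLTW} supplies a level of order $\delta$. The linear sieve then gives almost primes with $O(1/\delta)$ prime factors. Switching reduces this to a logarithm.

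\begin{theorem}\label{T4}
There is an absolute constant $A'$ with the following property. Let $I\subset[0,\pi]$ be an interval with $\mu_{ST}(I)=\delta>0$, and let $k\ge e\log(1/\delta)+A'$. Then every even $N>N_0(\mathfrak f,I)$ can be written as
\[
N=p+P_k,\qquad\vartheta_p\in I.
\]
\end{theorem}

\subsection{Outline of the paper}
In \S2 we study the functions $\rho_k$ and recall the linear sieve. The mean value theorems in \S3 are needed only for Theorem \ref{T4}. In \S4 we construct the weights used in both directions. The theorems are proved in \S\S5--7, and \S8 discusses their scope.

\medskip
\noindent{\bf Notation.} The letter $p$ denotes a prime, and $\gamma$ is Euler's constant. We write $P^-(n)$ for the least prime factor of $n$, with $P^-(1)=\infty$, and call $n$ \emph{$z$-rough} if $P^-(n)\ge z$. The symbol $o(1)$ refers to $x\to\infty$ with all other parameters fixed.

\section{Preliminary lemmas}

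\subsection{Prime factors of rough numbers}
Put
\[
c_k=C_k-C_{k+1},\qquad T_k=1-\rho_k=C_{k+1}/C_1,
\]
with the conventions $T_k=1$ and $\rho_k=0$ for $k\le0$. Since $C_1(u)=1+\int_1^{u-1}\omega(t)\,dt$ for $u\ge2$, we have $c_1=1$. The $c_k$ obey the same recurrence as the $C_k$.

The following facts are classical; see \cite[\S2.2]{MZ} and \cite[Chapter III.6]{Ten}.

\begin{lemma}\label{count}
For fixed $k\ge1$, and uniformly for $u$ in a compact subset of $(1,\infty)$, the number of $y^{1/u}$-rough integers $n\le y$ with $\Omega(n)\ge k$ is $(C_k(u)+o(1))y/\log y$ as $y\to\infty$. Moreover $1/2\le\omega(u)\le1$ and $\omega(u)=e^{-\gamma}+O(u^{-3})$ for $u\ge1$.
\end{lemma}

\begin{lemma}\label{mono}
Each $T_k$ is nondecreasing. For $k\ge1$ and $u>2$ we have $T_k(u)\le T_{k-1}(u-1)$ and
\begin{equation}\label{der}
T_k'(u)=\frac{\omega(u-1)}{u\omega(u)}\big(T_{k-1}(u-1)-T_k(u)\big).
\end{equation}
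\end{lemma}

\begin{proof}
By \eqref{Ck},
\[
T_k(u)=\frac{\int_1^{u-1}T_{k-1}(t)\omega(t)\,dt}{1+\int_1^{u-1}\omega(t)\,dt}\qquad(u\ge2),
\]
and differentiation gives \eqref{der}. If $T_{k-1}$ is nondecreasing, the quotient is at most $T_{k-1}(u-1)$, and hence $T_k'\ge0$. The lemma follows by induction from $T_0=1$.
\end{proof}

In the rest of this subsection $u$ exceeds a large absolute constant, $L=\log u$, and all implied constants are absolute.

\begin{lemma}\label{pois}
Let $\ell=\log(u-1)$. Then
\begin{equation}\label{ck}
c_k(u)=\frac{\ell^{k-1}}{(k-1)!}\,\pi_k(\ell),\qquad
\pi_k(\ell)=\operatorname{vol}\Big\{\mathbf y\in[0,1]^{k-1}:\sum_ie^{-\ell y_i}\le1\Big\},
\end{equation}
where $\pi_1=1$. Furthermore, with $\Phi$ the standard normal distribution function,
\begin{align}
c_k(u)&\asymp L^{k-1}/(k-1)! &&(1\le k\le4L),\label{P1}\\
C_{k+1}(u)&\asymp e^{eL-k}L^{-1/2} &&(|k-eL|\le L^{1/2}),\label{P2}\\
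\rho_k(u)&=\Phi\big((k-\ell)/\ell^{1/2}\big)+O(\ell^{-1/2}) &&(k\ge1).\label{P3}
\end{align}
\end{lemma}

\begin{proof}
For $r\ge1$ let $I_r(v)$ be $1/r!$ times the integral of $\prod dt_i/t_i$ over the region $t_1,\dots,t_r\ge1$, $\sum t_i\le v$. Put $I_0=1$. On the face $\sum t_i=v$ we may replace $v$ by $\sum t_i$, and symmetry then gives $vI_r'(v)=I_{r-1}(v-1)$ for $v>1$. Hence $c_{r+1}(u)=I_r(u-1)$ by induction. The substitution $t_i=e^{\ell(1-y_i)}$ gives \eqref{ck}.

Write $\sigma=\sum_{i<k}e^{-\ell y_i}$ and suppose $k\le5\ell$. The cube $[3/\ell,1]^{k-1}$ has volume $\gg1$, and the mean of $\sigma$ over it is at most $5\ell e^{-3}/(\ell-3)\le1/2$. By Markov's inequality $\pi_k\gg1$, and \eqref{P1} follows. In the range of \eqref{P2}, we obtain $C_{k+1}=\sum_{i>k}c_i\asymp L^k/k!$ from \eqref{ck} and \eqref{P1}. Stirling's formula then gives \eqref{P2}.

Still assuming $k\le5\ell$, integration over the last variable in $\pi_{k+1}$ gives
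\[
0\le\pi_k-\pi_{k+1}\le\frac1\ell\int_{\sigma\le1}\log\frac1{1-\sigma}\,d\mathbf y
=\frac1\ell\int_0^1\operatorname{vol}\{1-t<\sigma\le1\}\frac{dt}t.
\]
For $k=1$ the right side vanishes. For $r=k-1\ge1$ we have $I_r'(v)\le\ell^{r-1}/((r-1)!\,v)$ when $v\le e^\ell$. So the last volume is at most $(r/\ell)\log(1/(1-t))\ll t$ for $t\le1/2$, and it is always at most $1$. Thus $\pi_k-\pi_{k+1}\ll1/\ell$.

With $\pi_*=\pi_{\lfloor\ell\rfloor}\gg1$, it follows that
\[
\pi_{i+1}=\pi_*+O\big((|i-\ell|+1)/\ell\big)\qquad(i\ge0),
\]
the estimate being trivial for $i>4\ell$. If $Z$ is a Poisson variable of mean $\ell$, then
\[
\rho_k(u)=\frac{\mathbb E(\pi_{Z+1}\mathbf 1_{Z<k})}{\mathbb E(\pi_{Z+1})}=\mathbb P(Z<k)+O(\ell^{-1/2}).
\]
The Berry--Esseen theorem now gives \eqref{P3}.
\end{proof}

Since $\pi_k\le1$, we also have, for all $k\ge1$ and $u\ge2$,
\begin{equation}\label{rankin}
C_{k+1}(u)\le\sum_{i\ge k}\frac{(\log u)^i}{i!}\le e^{-k}u^e.
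\end{equation}
The next lemma measures the effect of doubling $u$.

\begin{lemma}\label{double}
Put $q_k=L^{k-1}/(u\,(k-1)!)$.
\begin{itemize}
\item[(a)] If $1\le k\le3L$, then $q_k\ge u^{-2}$ and $T_k(2u)-T_k(u)\gg q_k$. Also $\rho_k(u)-\rho_{k-r}(u)\ll3^rq_k$ for every $r\ge1$.
\item[(b)] If $k>3L$, then $T_k(2u)\ge2T_k(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Stirling's formula gives $uq_k\gg(e/3)^{3L}L^{-1/2}$, whence $q_k\ge u^{-2}$. By \eqref{P1},
\[
T_{k-1}(t)-T_k(t)=c_k(t)/C_1(t)\asymp q_k\qquad(u-2\le t\le2u).
\]
The bracket in \eqref{der}, evaluated at $t$, equals
\[
\big(T_{k-1}(t-1)-T_k(t-1)\big)-\big(T_k(t)-T_k(t-1)\big).
\]
The second difference is nonnegative, so $T_k'\ll q_k/u$ on $[u-1,2u]$. Therefore that difference is $O(q_k/u)$ on $[u,2u]$, and so $T_k'\gg q_k/u$ there. Integration proves the second claim. The third follows from \eqref{P1} and $q_{k-i}\le3^iq_k$ for $0\le i<k$.

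(b) The volume $\pi_i(\ell)$ is nondecreasing in $\ell$. For $i\ge k$, therefore,
\[
c_{i+1}(2u)\ge\Big(1+\frac{\log2}L\Big)^{3L}c_{i+1}(u)\ge7c_{i+1}(u).
\]
Sum over $i\ge k$ and use $C_1(2u)\le3C_1(u)$.
\end{proof}

\subsection{The linear sieve}
The first condition in \eqref{lin} implies $V(x)\gg1/\log x$ and $g(p)\ll1/\log p$. Together with the second condition, this gives
\begin{equation}\label{V}
V(x^{1/u})\sim uV(x)\qquad(u\ge1\text{ fixed}).
\end{equation}
A \emph{sieve weight of level $\theta$} is a function $w(n)=\sum_{d\mid n}w_d$ whose coefficients are bounded and supported on squarefree $d\le x^\theta$. Its mean is $M(w)=\sum_dw_dg(d)$. We use the Rosser--Iwaniec weights \cite[Chapter 12]{FI}.

\begin{lemma}\label{sieve}
Let $u>1$ and $s\ge2$ be fixed, and put $z=x^{1/u}$. There are sieve weights $\lambda^\pm$ of level $s/u$, independent of $g$, with $\lambda_1^\pm=1$ and coefficients supported on products of primes below $z$, such that
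\[
\lambda^-(n)\le\mathbf 1_{P^-(n)\ge z}\le\lambda^+(n),
\]
\[
M(\lambda^+)\le(F(s)+o(1))V(z),\qquad M(\lambda^-)\ge(f(s)+o(1))V(z).
\]
Here $F(s)=2e^\gamma/s$ for $s\le3$, and $f(s)=2e^\gamma\log(s-1)/s$ for $s\le4$. Both functions tend to $1$ as $s\to\infty$.
\end{lemma}

\section{Equidistribution of primes}

The first lemma is the standard consequence of the Bombieri--Vinogradov theorem and its version for convolutions \cite[Theorems 17.1 and 17.4]{IK}.

\begin{lemma}\label{BV}
If $\xi$ is a type function and $\theta<1/2$, then
\[
\sum_{d\le x^\theta}\max_{(a,d)=1}\bigg|\sum_{\substack{n\le x\\ n\equiv a\bmod d}}\xi(n)-\frac{x\bar\xi}{\varphi(d)}\bigg|\ll\frac x{\log^3x}.
\]
\end{lemma}

\begin{lemma}\label{ST}
Let $S$ be an even trigonometric polynomial of degree at most $J$, where $J\ge3$. Then
\[
\sum_{d\le x^{1/J}}\max_{(a,d)=1}\bigg|\sum_{\substack{p\le x\\ p\equiv a\bmod d}}S(\vartheta_p)-\frac{\pi(x)}{\varphi(d)}\int S\,d\mu_{ST}\bigg|\ll_{\mathfrak f,S}\frac x{\log^3x}.
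\]
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{JLTW}, if $\Pi$ is a self-dual cuspidal representation of $\mathrm{GL}_n$ over $\mathbb Q$ which is not a quadratic twist of itself, then
\[
\sum_{d\le x^\theta}\max_{(a,d)=1}\bigg|\sum_{\substack{p\le x\\ p\equiv a\bmod d}}\lambda_\Pi(p)\bigg|\ll\frac x{\log^3x}
\]
for every $\theta<\min(1/2,2/n)$.

Expand $S$ in the functions $U_r(\vartheta)=\sin((r+1)\vartheta)/\sin\vartheta$ with $0\le r\le J$. The coefficient of $U_0$ is $\int S\,d\mu_{ST}$, and this term is covered by the Bombieri--Vinogradov theorem. For $r\ge1$, the representation $\operatorname{Sym}^r\mathfrak f$ is cuspidal by Newton--Thorne \cite{NT}. It is self-dual, and its coefficient at $p$ is $U_r(\vartheta_p)$. Were it a quadratic twist of itself, this coefficient would vanish for half of the primes, contrary to the Sato--Tate law. So the quoted theorem applies with $n=r+1$ and $\theta=1/J$.
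\end{proof}

\section{Weighted sieves}

\subsection{The switching inequality}
We use switching in the following form, which is close to the vector sieve inequality of Br\"udern--Fouvry \cite{BF}.

\begin{proposition}\label{switch}
Let $a(m,n)$ have levels $(\theta_1,\theta_2)$. Let $\nu$ and $w$ be sieve weights of levels $\theta_1$ and $\theta_2$, and let $\psi,\xi\ge0$ be type functions. Suppose that
\begin{itemize}
\item[(W1)] $\psi\le\nu$, and $\psi$ is supported on the $P_j$'s;
\item[(W2)] $w$ is bounded above, and $w(n)\le\xi(n)$ unless $n$ is a $P_k$.
\end{itemize}
Then, for some constant $G>0$,
\[
G\,D_{j,k}\ge X\big(\bar\psi M(w)-\bar\xi M(\nu)\big)+o(X/\log^2x).
\]
\end{proposition}

\begin{proof}
We have
\[
\psi(m)w(n)-\nu(m)\xi(n)\le\psi(m)\big(w(n)-\xi(n)\big).
\]
The right side is bounded above, and it can be positive only when $m=P_j$ and $n=P_k$. Multiply by $a(m,n)$ and sum. On the left, expand $w$ and $\nu$ and apply \eqref{lev}.
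\end{proof}

\subsection{Weights that detect almost primes}
When $\rho_j$ and $\rho_k$ are both near $1/2$, Lemma \ref{sieve} alone is too wasteful. Its relative error for fixed $s$ is a constant, whereas doubling $u$ changes $\rho_k(u)$ by only $O((\log u)^{-1/2})$. We therefore keep the integers that survive an upper bound sieve without being rough, and show that they typically have few additional prime factors. The Brun--Hooley sieve \cite{Hoo,FH} is convenient for this.

\begin{proposition}\label{weights}
There is an absolute constant $s$, which may be taken as large as we please, with the following property. Let $0<\theta<1$, $u=s/\theta$ and $k\ge1$.
\begin{itemize}
\item[(a)] If $k\le3\log u$, there are a sieve weight $\nu$ of level $\theta$ and a type function $\psi\ge0$ satisfying {\rm(W1)} with $j=k$, such that for large $x$
\[
M(\nu)\le V(x),\qquad\bar\psi\ge(\rho_k(2u)+o(1))\frac{e^{-\gamma}}{\log x}.
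\]
\item[(b)] For every $k$, there are a sieve weight $w$ of level $\theta$ and a type function $\xi\ge0$ satisfying {\rm(W2)}, such that for large $x$
\[
M(w)\ge V(x),\qquad\bar\xi\le(T_k(2u)+o(1))\frac{e^{-\gamma}}{\log x}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $b$ be a large integer, and put $s=4b+9$ and $z=x^{1/u}$. Note that $u>b$. The constants implied by $O$ and $\ll$ in this proof are absolute, and in particular independent of $b$.

Suppose first that $k>3\log u$. Let $w=\lambda^-$ be as in Lemma \ref{sieve}, and let $\xi$ be the indicator of the $z$-rough integers which are not $P_k$'s. Then
\[
M(w)\ge(uf(s)+o(1))V(x),\qquad\bar\xi=\frac{u\omega(u)T_k(u)+o(1)}{\log x}.
\]
For large $b$ we have $f(s)>3/4$ and $e^\gamma\omega(u)\le3/2$. Dividing $w$ and $\xi$ by $3u/4$ and using Lemma \ref{double}(b), we obtain (b) in this case.

From now on let $k\le3\log u$. Choose $H$ so large that $F(2^H)$ and $f(2^H)$ are within $u^{-3}$ of $1$. Put $z_i=z^{2^{-i}}$. For $1\le i\le H$, let $N_i(n)$ be the number of distinct prime factors of $n$ in $[z_i,z_{i-1})$, and put
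\[
\beta_i(r)=\sum_{l=0}^{2b+2i}(-1)^l\binom rl,\qquad B(n)=\prod_{i=1}^H\beta_i(N_i(n)).
\]
We have $\beta_i(0)=1$, and $\beta_i(r)=\binom{r-1}{2b+2i}$ for $r\ge1$. So $0\le\beta_i(r)\le2^r$, and $\beta_i(r)=0$ for $1\le r\le2b+2i$. Since $\sum_{i\ge1}(2b+2i)2^{1-i}=4b+8$, the function $B$ is a nonnegative sieve weight of level $(4b+8)/u$.

Now let $\lambda^\pm$ be the weights of Lemma \ref{sieve} of level $1/u$ for the primes below $z_H$. Let $\mathscr R$ be the set of $z_H$-rough integers, and define
\[
\nu=B\lambda^+,\qquad w=B\lambda^-,\qquad
\psi=B\,\mathbf 1_{\mathscr R}\mathbf 1_{P_k},\qquad\xi=B\,\mathbf 1_{\mathscr R}-\psi.
\]
The weights $\nu$ and $w$ have level $s/u=\theta$. They equal $B$ on $\mathscr R$, where $B$ is bounded, and they satisfy $w\le0\le\nu$ elsewhere. Thus (W1) and (W2) hold.

For $\mathbf r=(r_1,\dots,r_H)\in\mathbb Z_{\ge0}^H$ write $|\mathbf r|=\sum r_i$, and put
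\[
W(\mathbf r)=\prod_{i=1}^H\beta_i(r_i)\frac{(\log2)^{r_i}}{r_i!},\qquad W=\sum_{\mathbf r}W(\mathbf r)\ge1.
\]
Then
\begin{equation}\label{eta}
\sum_{\mathbf r\ne\mathbf 0}3^{|\mathbf r|}W(\mathbf r)\le\prod_{i\ge1}\bigg(1+\sum_{r>2b+2i}\frac{(6\log2)^r}{r!}\bigg)-1=:\eta_b,
\end{equation}
and $\eta_b\to0$ as $b\to\infty$.

On each interval $[z_i,z_{i-1})$ we have $\sum g(p)\to\log2$ and $\max g(p)\to0$. Hence
\[
M(B)\to\prod_{i=1}^H\sum_{l=0}^{2b+2i}\frac{(-\log2)^l}{l!}=2^{-H}W.
\]
The weights $B$ and $\lambda^\pm$ involve disjoint sets of primes, so their means multiply. As $V(z_H)\sim2^HuV(x)$, we find for large $x$ that
\begin{equation}\label{means}
M(\nu)\le(1+2u^{-3})uWV(x),\qquad M(w)\ge(1-2u^{-3})uWV(x).
\end{equation}
We have $\psi+\xi\le\nu$ and $\theta<1$. So the same computation with $g(d)=1/d$, together with Mertens' theorem, gives
\begin{equation}\label{total}
\bar\psi+\bar\xi\le(1+2u^{-3})uW\frac{e^{-\gamma}}{\log x}.
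\end{equation}

It remains to bound $\bar\psi$ from below. Fix $\mathbf r$ with $|\mathbf r|<k$. Consider the integers $n=n_1n_2\le x$ in which $n_1$ consists of $r_i$ distinct primes from $[z_i,z_{i-1})$ for each $i$, and $n_2$ is a $z$-rough $P_{k-|\mathbf r|}$. Each of them has $\psi(n)=\prod\beta_i(r_i)$. Here $x/n_1=z^v$ with $u/2\le v\le u$. By Lemma \ref{count}, the number of choices for $n_2$ is
\[
\big(\omega(v)\rho_{k-|\mathbf r|}(v)+o(1)\big)\frac{ux}{n_1\log x}.
\]
We have $\omega(v)=e^{-\gamma}+O(u^{-3})$, and $\rho_{k-|\mathbf r|}(v)\ge\rho_{k-|\mathbf r|}(u)$ by Lemma \ref{mono}. Also $\sum1/n_1\to\prod(\log2)^{r_i}/r_i!$. Summing over $\mathbf r$, we obtain for large $x$
\[
\bar\psi\ge\big(1-O(u^{-3})\big)\frac{ue^{-\gamma}}{\log x}\sum_{\mathbf r}W(\mathbf r)\rho_{k-|\mathbf r|}(u).
\]
By Lemma \ref{double}(a) and \eqref{eta}, the last sum is at least $W\rho_k(u)-O(\eta_bq_k)$. Combining this with \eqref{total} gives
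\[
\bar\psi\ge(\rho_k(u)-\Delta)uW\frac{e^{-\gamma}}{\log x},\qquad
\bar\xi\le(T_k(u)+\Delta)uW\frac{e^{-\gamma}}{\log x},
\]
where
\[
\Delta\ll\eta_bq_k+u^{-3}\le(\eta_b+1/b)q_k.
\]

Divide $\nu$ and $\psi$ by $(1+2u^{-3})uW$, and divide $w$ and $\xi$ by $(1-2u^{-3})uW$. By \eqref{means} the means are then as required, and $\Delta$ changes by $O(u^{-3})$. Finally, Lemma \ref{double}(a) gives
\[
\rho_k(u)-\rho_k(2u)=T_k(2u)-T_k(u)\gg q_k,
\]
which exceeds $\Delta$ once $b$ is a large enough absolute constant.
\end{proof}

\subsection{Weights that conceal almost primes}
Selberg's examples rest on the Liouville function. Ford \cite{Ford} and Ford--Maynard \cite{FM} obtained other examples by moving mass between factorization patterns. We use a simple move of this kind, which leaves the small prime factors untouched. What matters for us is the size of its negative part.

\begin{proposition}\label{hide}
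Let $0<\theta<1$, $k\ge1$ and $0<t<T_k(1/\theta)$. For large $x$ there is a function $h$ on $\{1,\dots,x\}$ such that
\[
1-1/t\le h\le1,\qquad h(n)=1\quad\text{if }\Omega(n)\le k,
\]
and
\begin{equation}\label{null}
\sum_{\substack{n\le x\\ d\mid n}}h(n)=0
\end{equation}
for every $d$ with no prime factor above $x^\theta$.
\end{proposition}

\begin{proof}
Put $u=1/\theta$ and $z=x^\theta$. Since $T_k(u)>0$, we have $u>k+1$. Write $n=n_1n_2$, where $n_1$ is composed of primes up to $z$ and $n_2$ of larger primes. Partition $\{1,\dots,x\}$ into classes according to $n_1$. On the classes with $\Omega(n_1)>k$ put $h=0$.

Consider a class with $i=\Omega(n_1)\le k$. Then $x/n_1=z^v$, where
\[
1<u-k\le u-i\le v\le u.
\]
Let $t(n_1)$ be the proportion of its members with $\Omega(n)>k$. Lemma \ref{count} gives $t(n_1)=T_{k-i}(v)+o(1)$, uniformly in $n_1$. By Lemma \ref{mono},
\[
T_{k-i}(v)\ge T_{k-i}(u-i)\ge T_k(u).
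\]
Thus $t(n_1)>t$ for large $x$. On this class put $h(n)=1$ if $\Omega(n)\le k$, and $h(n)=1-1/t(n_1)$ otherwise.

The function $h$ has sum zero over every class. The multiples of $d$ form a union of classes, and \eqref{null} follows.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\subsection{The counterexample}
The hypothesis of (i) says that $T_j(1/\theta_1)+T_k(1/\theta_2)>1$. Both terms are therefore positive, which forces $\theta_1,\theta_2<1/2$. Choose
\[
0<t_1<T_j(1/\theta_1),\qquad0<t_2<T_k(1/\theta_2),\qquad t_1+t_2>1.
\]
Let $h_1$ and $h_2$ be given by Proposition \ref{hide} with parameters $(\theta_1,j,t_1)$ and $(\theta_2,k,t_2)$. Put
\begin{equation}\label{astar}
a^*(m,n)=1-h_1(m)h_2(n).
\end{equation}
This has the shape of the usual parity weight for twin primes (see \cite[\S8]{Pol}), with $h_1$ and $h_2$ in place of the Liouville function.

Since $t_1+t_2>1$, we have $(1/t_1-1)(1/t_2-1)<1$. Hence $h_1h_2\le1$ even when both factors are negative, and
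\[
0\le a^*\le G:=\max(1/t_1,1/t_2).
\]
The weight $a^*$ vanishes on every pair $(P_j,P_k)$. By \eqref{null},
\begin{equation}\label{exact}
\sum_{\substack{m\le x\\ d\mid m}}a^*(m,n)=\Big\lfloor\frac xd\Big\rfloor\qquad(n\le x,\ d\le x^{\theta_1}),
\end{equation}
and likewise with the coordinates exchanged and $d\le x^{\theta_2}$.

Form $\mathscr A$ by including each pair $(m,n)$ independently with probability $a^*(m,n)/G$. For given $n$ and $d\le x^{\theta_1}$, Hoeffding's inequality shows that
\[
\Big|\#\{m:d\mid m,\ (m,n)\in\mathscr A\}-\frac1G\Big\lfloor\frac xd\Big\rfloor\Big|\le x^{1/2}\log x
\]
except with probability at most $2\exp(-2\log^2x)$. Counting both coordinates, there are at most $2x^2$ such conditions. So for large $x$ some $\mathscr A$ satisfies all of them.

Take $X=x^2/G$ and $g(d)=1/d$. For any $\xi$ with $|\xi|\le1$, the two sums in \eqref{lev} are then $O(x^{3/2+\theta_1}\log x)$ and $O(x^{3/2+\theta_2}\log x)$. As $\theta_1,\theta_2<1/2$, this proves (i).

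\subsection{Completion of the proof of Theorem \ref{T2}}
Let $s$ be as in Proposition \ref{weights}. Put $A=2s$, $v_1=s/\theta_1$ and $v_2=s/\theta_2$. The hypothesis of (ii) reads
\begin{equation}\label{hyp}
\rho_j(2v_1)+\rho_k(2v_2)>1.
\end{equation}

Suppose first that $j>3\log v_1$ and $k>3\log v_2$. For large $v$ and $i\ge3\log v-1$, the bound \eqref{rankin} gives $T_i(2v)\le e^{-i}(2v)^e/v<1/2$. Hence \eqref{hyp} remains true when $j$ is lowered to $\lfloor3\log v_1\rfloor$. Since the statement is symmetric in the two coordinates, we may therefore assume in every case that $j\le3\log v_1$.

Take $\nu,\psi$ from Proposition \ref{weights}(a) with parameters $(\theta_1,j)$, and $w,\xi$ from Proposition \ref{weights}(b) with parameters $(\theta_2,k)$. Proposition \ref{switch} gives
\[
G\,D_{j,k}\ge\big(\rho_j(2v_1)-T_k(2v_2)+o(1)\big)\frac{e^{-\gamma}XV(x)}{\log x}+o\Big(\frac X{\log^2x}\Big).
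\]
By \eqref{hyp} and $V(x)\gg1/\log x$, the right side is $\gg X/\log^2x$. \qed

\section{Proofs of Theorems \ref{T1} and \ref{T3}}

\subsection{Proof of Theorem \ref{T1}}
Since $\rho_1=1/C_1$, the inequality $\rho_1(u)+\rho_k(u)<1$ is equivalent to $C_{k+1}(u)>1$. By Theorem \ref{T2}(i), the statement $(P_1,P_k)$ therefore fails for every $\theta<1/u_k$.

Now let $s=1+e$ and $s/u_k<\theta<1$. We apply Proposition \ref{switch} with the weights of Lemma \ref{sieve} of level $\theta$. Let $\nu$ be the upper weight for the primes below $x^{\theta/2}$, and let $\psi$ be the indicator of the primes in $[x^{1/2},x]$. Let $w$ be the lower weight for the primes below $x^{\theta/s}$, and let $\xi$ be the indicator of the $x^{\theta/s}$-rough integers which are not $P_k$'s. By \eqref{V} and $\log(s-1)=1$,
\[
M(\nu)\le\Big(\frac{2e^\gamma}\theta+o(1)\Big)V(x),\qquad M(w)\ge\Big(\frac{2e^\gamma}\theta+o(1)\Big)V(x).
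\]
Also $\bar\psi\sim1/\log x$ and $\bar\xi=(C_{k+1}(s/\theta)+o(1))/\log x$. Since $C_{k+1}(s/\theta)<1$, we obtain $D_{1,k}\gg X/\log^2x$. This proves the upper bound.

Finally, \eqref{P2} and the monotonicity of $C_{k+1}$ give
\[
e\log u_k=k+\tfrac12\log k+O(1),
\]
and the order of magnitude of $\theta(k)$ follows. \qed

\subsection{Proof of Theorem \ref{T3}}
Raising the levels preserves $(P_j,P_k)$, so we may suppose that $\theta$ is small. Let $u$ be either $1/\theta$ or $A/\theta$. In both cases $L=\log u=\log(1/\theta)+O(1)$.

For (i), note that
\[
C_1(u)\big(\rho_j(u)+\rho_k(u)-1\big)=\sum_{i\le j}c_i(u)-C_{k+1}(u).
\]
The sum is $\asymp_jL^{j-1}$ by \eqref{P1}. By \eqref{P2} and monotonicity in $k$, the right side is positive when $k-eL+(j-\frac12)\log L$ exceeds a large constant depending on $j$. It is negative when this quantity is below minus that constant. Now apply the two parts of Theorem \ref{T2}.

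For (ii), \eqref{P3} supplies an absolute constant $A_0$ such that $\rho_k(u)>1/2$ for $k\ge L+A_0$, and $\rho_k(u)<1/2$ for $k\le L-A_0$. Theorem \ref{T2} with $j=k$ completes the proof. \qed

\section{Proof of Theorem \ref{T4}}

\subsection{The lower bound}
As in \cite{GKPPS}, we detect the interval by polynomials. Take Selberg's majorant and minorant of degree $J$ for $I$ on $\mathbb R/2\pi\mathbb Z$ \cite[Chapter 1]{Mon}, and add to each its reflection in $0$. This gives even trigonometric polynomials $S^\pm$ with $S^-\le\mathbf 1_I\le S^+$ on $[0,\pi]$, and
\[
\delta^\pm:=\int S^\pm\,d\mu_{ST}=\delta+O(1/J).
\]
Choose $J$ with $3/\delta\le J\ll1/\delta$ and $\delta^+-\delta^-\le\delta/5$.

Let $x=N$ and $z=N^{1/(3J)}$. Put $g(p)=1/(p-1)$ for $p\nmid N$, and $g(p)=0$ for $p\mid N$. Then \eqref{lin} holds. Let $\lambda^\pm$ be the weights of Lemma \ref{sieve} with $s=3$. Since $\lambda^+\ge0$, we have
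\[
\mathbf 1_I(\vartheta_p)\mathbf 1_{P^-(N-p)\ge z}\ge S^-(\vartheta_p)\lambda^+(N-p)-S^+(\vartheta_p)(\lambda^+-\lambda^-)(N-p).
\]
Sum this over the primes $p<N$ which divide neither $N$ nor the level of $\mathfrak f$. Only moduli coprime to $N$ then occur, and the omitted primes have a negligible effect. By Lemma \ref{ST}, the number of $p$ with $\vartheta_p\in I$ and $P^-(N-p)\ge z$ is at least
\begin{equation}\label{low}
\begin{split}
&\pi(N)\big(\delta^+M(\lambda^-)-(\delta^+-\delta^-)M(\lambda^+)\big)+O(N/\log^3N)\\
&\qquad\ge\Big(2e^\gamma\delta J\Big(\log2-\frac15\Big)+o(1)\Big)\frac{NV(N)}{\log N}
\ge\frac{2e^\gamma NV(N)}{\log N}.
\end{split}
\end{equation}

\subsection{Completion of the proof of Theorem \ref{T4}}
Let $\xi$ be the indicator of the $z$-rough integers which are not $P_k$'s. To bound $\sum_{p<N}\xi(N-p)$, we drop the condition on $\vartheta_p$ and sift the numbers $N-n$, weighted by $\xi(n)$. We use the primes below $N^{1/6}$ and level $1/3$. Lemmas \ref{count}, \ref{sieve} and \ref{BV} give
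\[
\sum_{p<N}\xi(N-p)\le\big(6e^\gamma C_{k+1}(3J)+o(1)\big)\frac{NV(N)}{\log N}.
\]
By \eqref{rankin}, we have $C_{k+1}(3J)\le e^{-k}(3J)^e\le1/6$ if $A'$ is large enough. The sum is then smaller than \eqref{low}. So $N-p$ is a $P_k$ for some prime $p$ with $\vartheta_p\in I$. \qed

\section{Further remarks}

\subsection{Would more information of the same kind help?}
The example in Theorem \ref{T2}(i) satisfies \eqref{lev} for all bounded $\xi$. It therefore also limits arguments which attach logarithmic weights, dyadic restrictions or arbitrary bilinear coefficients to the unsifted variable.

Moreover, \eqref{exact} holds for every modulus $d$, however large, with no prime factor above $x^{\theta_1}$. Thus a perfect level of distribution for such smooth moduli would not remove the obstruction. Of course, the example says nothing about methods which use further arithmetic structure of a particular sequence.

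\subsection{How much can switching gain in upper bounds?}
For $g(d)=1/d$ and levels $(\theta,\theta)$, the linear sieve bounds the weight of the pairs of primes in $[x^{1/2},x]$ by $(2/\theta+o(1))X/\log^2x$.

Let $\theta<1/2$, and take $h$ from Proposition \ref{hide} with $k=1$. The sequence
\[
a(m,n)=1+\frac t{1-t}h(m)h(n)
\]
is nonnegative and has levels $(\theta,\theta)$ with $X=x^2$. On pairs of primes it equals $1/(1-t)$. As $t\to T_1(1/\theta)$, this value tends to $C_1(1/\theta)\ge1/(2\theta)$. Hence switching can improve the constant $2/\theta$ by a factor of at most $4$.

\subsection{What remains open?}
We have not found the exact value of $\theta(k)$ for any $k\ge2$. Theorem \ref{T1} places $u_k\theta(k)$ in $[1,1+e]$, and we do not know whether this product converges. Our example makes no use of the parity phenomenon among the small primes, so we expect that the lower constant $1$ can be raised.

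\end{document}
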